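\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The three space problem for the Szlenk index]{A simple example for the three space problem for $Sz(\cdot)\leqslant\omega^\xi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Causey's theorem that $Sz(\cdot)\leqslant\omega^\xi$ fails to be a three space property when the countable ordinal $\xi$ is a sum of two smaller ordinals. In our example, both the subspace and the quotient are normed by compact families of finite sets, so the Szlenk estimates reduce to Cantor--Bendixson estimates. The example also gives Causey's theorem on $\ell_1^\xi$-spreading models, and it extends the first theorem to uncountable ordinals.
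\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index $Sz(X)$ is an ordinal which measures the size of the dual of an Asplund space $X$. It was introduced to solve a universality problem and is now also a standard tool in renorming theory. An account of these uses is given in \cite{Lancien}.

The index cannot increase on passing to a subspace or a quotient. Thus, to say that $Sz(\cdot)\leqslant\omega^\xi$ is a \emph{three space property} is to say that $Sz(X)\leqslant\omega^\xi$ whenever $X$ has a closed subspace $Y$ with $Sz(Y),Sz(X/Y)\leqslant\omega^\xi$. The following positive result is due to Lancien \cite{Lancien1} and to Brooker and Lancien \cite{BL} for countable ordinals. The general case is in \cite[Theorem 5.4]{CAlt}.

\begin{theorem}\label{positive}
If $\xi=\omega^\gamma$ for an ordinal $\gamma$, then $Sz(\cdot)\leqslant\omega^\xi$ is a three space property.
\end{theorem}

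The same holds for $\xi=0$, where the property is finite dimensionality. The ordinals $0$ and $\omega^\gamma$ are the \emph{gamma numbers}, and every other ordinal $\xi$ can be written as $\alpha+\beta$ with $\alpha,\beta<\xi$. Causey \cite{C} settled the remaining countable cases, together with the corresponding question for spreading models.

\begin{theorem}[Causey]\label{main1}
If $\xi<\omega_1$ is not a gamma number, then $Sz(\cdot)\leqslant\omega^\xi$ is not a three space property.
\end{theorem}

\begin{theorem}[Causey]\label{main2}
If $\xi<\omega_1$ is not a gamma number, then some Banach space $G$ admitting an $\ell_1^\xi$-spreading model has a closed subspace $H$ such that neither $H$ nor $G/H$ admits one.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. We keep the plan of \cite{C}: the quotient is the Schreier space of order $\alpha$, the subspace is controlled by the Schreier family $\cS_\beta$, and the whole space contains a sequence with lower $\ell_1$ estimates on $\cS_\beta[\cS_\alpha]$. In \cite{C}, this is achieved by combining a construction of Lindenstrauss \cite{L} with the transfinite Baernstein spaces. The main work there is the estimate for the subspace, which uses weakly null trees, block estimates in Baernstein spaces, and the repeated averages hierarchy.

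We use a different space, for which none of these tools is needed. It is built from triangular arrays with eventually constant rows, normed by sums of absolute values over certain finite sets which we call staircases. The subspace is small because the columns of the array are finite. The quotient is small because a staircase meets a rectangle in at most one step. The device of obtaining a quotient map as the limit of eventually constant sequences is familiar from Bellenot's $J$-sums \cite{Bel}. Beyond standard facts about Schreier families and the monotonicity of the Szlenk index, the proof uses only the known upper estimate for $Sz(C(K))$.

The construction does not depend on countability, and so it also gives the following.

\begin{theorem}\label{main3}
For an arbitrary ordinal $\xi$, $Sz(\cdot)\leqslant\omega^\xi$ is a three space property if and only if $\xi$ is a gamma number.
\end{theorem}

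\section{Szlenk index and spreading models}

The results of this section are known. Scalars may be real or complex.

Let $K\subset X^*$ be weak$^*$-compact and let $\ee>0$. The set $s_\ee(K)$ is obtained by deleting from $K$ all its relatively weak$^*$-open subsets of diameter at most $\ee$. Iterating, with intersections at limit ordinals, gives the sets $s_\ee^\eta(K)$. We write $Sz(X,\ee)$ for the least $\eta$ with $s_\ee^\eta(B_{X^*})=\varnothing$, and $Sz(X)=\sup_{\ee>0}Sz(X,\ee)$. Similarly, if $K$ is a Hausdorff space, $K'$ is obtained by deleting its isolated points, $K^\eta$ denotes the iterated derived set, and $CB(K)$ is the least $\eta$ with $K^\eta=\varnothing$. Either index is $\infty$ if there is no such $\eta$. We have $CB(L)\leqslant CB(K)$ for $L\subset K$, and $Sz(Y)\leqslant Sz(X)$ whenever $Y$ embeds isomorphically into $X$.

For countable $K$, which is all that Theorems \ref{main1} and \ref{main2} require, the next result goes back to Samuel \cite{Sam}. As stated, it is contained in \cite[Theorem 1.2]{CHull}.

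\begin{theorem}\label{CK}
If $K$ is compact Hausdorff and $CB(K)\leqslant\omega^\xi$, then $Sz(C(K))\leqslant\omega^\xi$.
\end{theorem}

By a \emph{family} on a set $I$ we mean a collection $\cF$ of finite subsets of $I$ which contains all singletons and is \emph{hereditary}, that is, closed under taking subsets. It carries the topology inherited from $\{0,1\}^I$. For a scalar function $x$ on $I$, put
\[
\|x\|_\cF=\sup_{F\in\cF}\sum_{i\in F}|x(i)|.
\]
Let $X_\cF$ be the completion, in this norm, of the space $c_{00}(I)$ of finitely supported functions. Its unit vectors $e_i$ have norm $1$.

\begin{proposition}\label{index}
Let $\cF$ be a family.
\begin{enumerate}[(i)]
\item $CB(\cF)\leqslant Sz(X_\cF)$.
\item If $\cF$ is compact and $CB(\cF)\leqslant\omega^\xi$, then $Sz(X_\cF)\leqslant\omega^\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F\in\cF$, let $1_F(x)=\sum_{i\in F}x(i)$. Then $F\mapsto 1_F$ is a weak$^*$-continuous map from $\cF$ into $B_{X_\cF^*}$, and $\|1_E-1_F\|\geqslant1$ for $E\neq F$. By induction on $\eta$, $1_F\in s_{1/2}^\eta(B_{X_\cF^*})$ for all $F\in\cF^\eta$. This gives $(i)$.

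Since $\cF$ is hereditary, separating the signs of the real and imaginary parts of $x$ gives $\|x\|_\cF\leqslant4\sup_{F\in\cF}|1_F(x)|$. So for compact $\cF$, the map $x\mapsto(1_F(x))_{F\in\cF}$ embeds $X_\cF$ isomorphically into $C(\cF)$, and $(ii)$ follows from Theorem \ref{CK}.
\end{proof}

Inequalities involving sets, such as $E<F$ or $E\leqslant t$, are required to hold for all of their members. For families $\cA,\cB$ on $\nn$, let $\cB[\cA]$ consist of the unions $E_1\cup\dots\cup E_k$, $k\geqslant0$, of non-empty members $E_1<\dots<E_k$ of $\cA$ with $\{\min E_1,\dots,\min E_k\}\in\cB$. The \emph{Schreier families} \cite{AA} are given by
\[
\cS_0=\{E:|E|\leqslant1\},\qquad
\cS_1=\{\varnothing\}\cup\{E:|E|\leqslant\min E\},\qquad
\cS_{\xi+1}=\cS_1[\cS_\xi],
\]
and by $\cS_\xi=\bigcup_n\{E\in\cS_{\xi_n}:n\leqslant E\}$ for a countable limit ordinal $\xi$, where $\xi_n\uparrow\xi$ is a fixed sequence. A collection of finite subsets of $\nn$ is \emph{spreading} if, along with $\{m_1<\dots<m_k\}$, it contains every $\{n_1<\dots<n_k\}$ with $n_i\geqslant m_i$ for all $i$. We use the following standard facts; see \cite[Section 3.2, Propositions 3.1 and 3.2]{CCon}.

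\begin{proposition}\label{schreier}
Let $\alpha,\beta<\omega_1$.
\begin{enumerate}[(i)]
\item $\cS_\alpha$ is a compact family. It is hereditary and spreading, as are all its derived sets.
\item $CB(\cS_\alpha)=\omega^\alpha+1$ and $CB(\cS_\beta[\cS_\alpha])=\omega^{\alpha+\beta}+1$.
\item There are $m_1<m_2<\dots$ such that $\{m_n:n\in E\}\in\cS_\beta[\cS_\alpha]$ for all $E\in\cS_{\alpha+\beta}$.
\end{enumerate}
\end{proposition}

The rest of this section is needed only for Theorem \ref{main2}. For $0<\xi<\omega_1$, a bounded sequence $(x_n)$ is an \emph{$\ell_1^\xi$-spreading model} if there is $c>0$ such that $\|\sum_{n\in E}a_nx_n\|\geqslant c\sum_{n\in E}|a_n|$ for all $E\in\cS_\xi$ and all scalars $a_n$. In \cite{C}, the next fact is deduced using the main theorem of \cite{AJO}. We include a direct proof.

\begin{proposition}\label{spreading}
If $0<\xi<\omega_1$ and $X$ admits an $\ell_1^\xi$-spreading model, then $Sz(X)>\omega^\xi$.
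\end{proposition}

\begin{proof}
Let $(x_n)\subset B_X$ and $c$ be as in the definition. We show by induction on $\eta$ that for every $E$ in the derived set $(\cS_\xi)^{2\cdot\eta}$ and every $\sigma\in\{-1,1\}^E$, the weak$^*$-compact set
\[
K_\eta(E,\sigma)=\{x^*\in s_{c/2}^\eta(B_{X^*}):x^*(x_n)=c\sigma_n\text{ for all }n\in E\}
\]
is non-empty. This suffices, because $2\cdot\omega^\xi=\omega^\xi<CB(\cS_\xi)$. The case $\eta=0$ follows from the Hahn--Banach theorem, and the limit case from compactness.

Let $E\in(\cS_\xi)^{2\cdot\eta+2}$. By Proposition \ref{schreier}$(i)$, $E\cup\{m,n\}\in(\cS_\xi)^{2\cdot\eta}$ for all sufficiently large $m<n$. For each such pair, the inductive hypothesis gives $x^*\in K_\eta(E,\sigma)$ with $x^*(x_m-x_n)=2c$. Suppose that $K_{\eta+1}(E,\sigma)$ is empty. By compactness, $K_\eta(E,\sigma)$ is covered by finitely many closed balls of radius $c/2$. Since $(x_n)$ is bounded, there are arbitrarily large $m<n$ such that $|y^*(x_m-x_n)|<c$ for each center $y^*$. Then $|x^*(x_m-x_n)|<2c$ for all $x^*\in K_\eta(E,\sigma)$, a contradiction.
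\end{proof}

\section{The example}

Let $\cA$ and $\cB$ be compact families on a partially ordered set $T$. For Theorems \ref{main1} and \ref{main2} we will take
\[
T=\nn,\qquad \cA=\cS_\alpha,\qquad \cB=\cS_\beta.
\]
All that we assume about $T$ is that each element has finitely many predecessors and each finite subset has infinitely many upper bounds.

Let $\Delta=\{(s,t)\in T\times T:s\leqslant t\}$. We think of $(s,t)$ as lying in row $s$ and column $t$, so that every column is finite. A \emph{staircase} is a set $\bigcup_{j=1}^kE_j\times\{t_j\}$, $k\geqslant0$, where
\[
E_1\leqslant t_1<E_2\leqslant t_2<\dots<E_k\leqslant t_k,\qquad
\varnothing\neq E_j\in\cA,\qquad
\{t_1,\dots,t_k\}\in\cB.
\]
The sets $E_j\times\{t_j\}$ are its \emph{steps}. Let $\cF$ be the collection of all staircases, and let $\cP$ be the collection of their projections $E_1\cup\dots\cup E_k$. Singletons of $\Delta$ and subsets of staircases are staircases. Hence $\cF$ is a family on $\Delta$ and $\cP$ is a family on $T$.

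For $z\in c_{00}(T)$, define the array $Rz$ on $\Delta$ by $Rz(s,t)=z(s)$. A staircase meets each row at most once, so
\begin{equation}\label{rows}
\|Rz\|_\cF=\|z\|_\cP<\infty.
\end{equation}
Let $G$ be the completion of $c_{00}(\Delta)+R(c_{00}(T))$ in the norm $\|\cdot\|_\cF$, and let $H=X_\cF$ be the closure of $c_{00}(\Delta)$ in $G$.

\begin{lemma}\label{example}
\begin{enumerate}[(i)]
\item $\cF$ is compact and $CB(\cF)\leqslant CB(\cB)$.
\item $G/H$ is isometric to $X_\cA$.
\item If $CB(\cA),CB(\cB)\leqslant\omega^\xi<CB(\cP)$, then $Sz(H),Sz(G/H)\leqslant\omega^\xi<Sz(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $F\subset\Delta$, let $\pi(F)$ be the set of $t\in T$ such that $F$ meets column $t$. Because the columns are finite, $\pi:\{0,1\}^\Delta\to\{0,1\}^T$ is continuous, and a finite set has only finitely many preimages, all of them finite. Now $\pi(\cF)\subset\cB$ and $\cB$ is closed, so every $F$ in the closure of $\cF$ is finite. The supersets of such an $F$ form a neighborhood of $F$. Thus $F$ is contained in a staircase, and so is a staircase. This shows that $\cF$ is compact.

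Since $\pi$ is continuous and finite-to-one on $\cF$, we have $\pi(L')\subset\pi(L)'$ for every $L\subset\cF$. By induction, $\pi(\cF^\eta)\subset\cB^\eta$ for every ordinal $\eta$. Hence $CB(\cF)\leqslant CB(\cB)$.

$(ii)$ The cosets $Rz+H$, $z\in c_{00}(T)$, are dense in $G/H$. It is therefore enough to show that $\operatorname{dist}(Rz,c_{00}(\Delta))=\|z\|_\cA$.

Given $y\in c_{00}(\Delta)$ and $\varnothing\neq E\in\cA$, choose $t\geqslant E$ such that $y$ vanishes on column $t$. The staircase $E\times\{t\}$ gives $\|Rz-y\|_\cF\geqslant\sum_{s\in E}|z(s)|$. So the distance is at least $\|z\|_\cA$.

For the reverse inequality, let $D$ be the finite set of those $t$ such that $t\leqslant s$ for some $s\in\operatorname{supp}z$. Obtain $x$ from $Rz$ by replacing the columns indexed by $D$ with zeros. Then $Rz-x\in c_{00}(\Delta)$. If $x$ does not vanish on the step $E_j\times\{t_j\}$ of a staircase, then $t_j\notin D$. For $l>j$ we have $t_j<E_l$, so $E_l$ misses $\operatorname{supp}z$. Thus $x$ vanishes on all but at most one step of each staircase, and $\|x\|_\cF\leqslant\|z\|_\cA$.

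$(iii)$ The estimates for $H$ and $G/H$ follow from $(i)$, $(ii)$, and Proposition \ref{index}$(ii)$. By \eqref{rows}, $X_\cP$ embeds isometrically into $G$. Proposition \ref{index}$(i)$ now gives $Sz(G)\geqslant CB(\cP)>\omega^\xi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Write $\xi=\alpha+\beta$ with $\alpha,\beta<\xi$, and take $T=\nn$, $\cA=\cS_\alpha$, $\cB=\cS_\beta$. Then $\cS_\beta[\cS_\alpha]\subset\cP$: given the sets $E_1<\dots<E_k$ in the definition of $\cS_\beta[\cS_\alpha]$, put $t_j=\max E_j$ and use that $\cS_\beta$ is spreading. By Proposition \ref{schreier}$(ii)$,
\[
CB(\cA)=\omega^\alpha+1\leqslant\omega^\xi,\qquad
CB(\cB)=\omega^\beta+1\leqslant\omega^\xi,\qquad
CB(\cP)\geqslant\omega^\xi+1.
\]
Lemma \ref{example}$(iii)$ gives $Sz(H),Sz(G/H)\leqslant\omega^\xi<Sz(G)$, which proves Theorem \ref{main1}.

By Proposition \ref{spreading}, neither $H$ nor $G/H$ admits an $\ell_1^\xi$-spreading model. On the other hand, if $(m_n)$ is as in Proposition \ref{schreier}$(iii)$, then \eqref{rows} shows that $(Re_{m_n})$ is a normalized $\ell_1^\xi$-spreading model in $G$, with $c=1$. This proves Theorem \ref{main2}.
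\end{proof}

For uncountable ordinals we only need a substitute for the Schreier families.

\begin{proof}[Proof of Theorem \ref{main3}]
In view of Theorem \ref{positive} and the trivial case $\xi=0$, we must give a counterexample when $\xi=\alpha+\beta$ with $\alpha,\beta<\xi$. Let $T$ consist of the pairs $(S,\gamma)$, where $S$ is a finite subset of $[0,\omega^\xi)$ and $\gamma\in S$. Declare that $(S_1,\gamma_1)<(S_2,\gamma_2)$ if $S_1\subsetneq S_2$. This order satisfies our two assumptions.

Call a function $f:T\to[0,\mu)$ \emph{rich} if it takes every value in $[0,\mu)$ infinitely often above each finite subset of $T$. For such $f$, let $\cD_f$ be the collection of chains in $T$ on which $f$ is strictly decreasing. These chains are finite, because an infinite chain in $T$ has order type $\omega$. Membership in $\cD_f$ is a condition on two-element subsets, so $\cD_f$ is a compact family. We claim that
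\[
(\cD_f)^\eta=\{E\in\cD_f:f\geqslant\eta\text{ on }E\}\qquad(\eta\leqslant\mu).
\]
Only the successor step needs an argument. Suppose the claim holds for some $\eta<\mu$, and let $E\in(\cD_f)^\eta$. If $f>\eta$ on $E$, then $E$ is a limit of sets $E\cup\{t\}$ with $t>E$ and $f(t)=\eta$. Otherwise $f(\max E)=\eta$, and every superset of $E$ in $(\cD_f)^\eta$ has the same maximum as $E$. There are finitely many such sets, so $E$ is isolated in $(\cD_f)^\eta$. This proves the claim, and hence $CB(\cD_f)=\mu+1$.

Let $h(S,\gamma)=\gamma$. By ordinal division, $h=\omega^\alpha\cdot b+a$ for unique functions $a:T\to[0,\omega^\alpha)$ and $b:T\to[0,\omega^\beta)$. All three functions are rich. Take $\cA=\cD_a$ and $\cB=\cD_b$. If $E\in\cD_h$, then $b$ is non-increasing on $E$, so its level sets divide $E$ into blocks $E_1<\dots<E_k$. The function $a$ is strictly decreasing on each block, and $b$ is strictly decreasing along the points $t_j=\max E_j$. Therefore $\cD_h\subset\cP$. Once again $CB(\cA)=\omega^\alpha+1$, $CB(\cB)=\omega^\beta+1$, and $CB(\cP)\geqslant\omega^\xi+1$, so Lemma \ref{example}$(iii)$ applies.
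\end{proof}

\end{document}
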